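\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frp{\mathfrak{p}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title[A short proof of the ACC for log canonical thresholds]
{A short proof of the ACC for log canonical thresholds
on smooth and l.c.i. varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 14E15, 14E30}
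\keywords{Log canonical threshold, ascending chain condition,
$\frm$-adic truncation, LCT-polytope, connectedness theorem}

\begin{document}

\begin{abstract}
De Fernex, Ein and Musta\c{t}\u{a} proved the ascending chain condition for
mixed log canonical thresholds on locally complete intersection varieties of a
given dimension. We give a shorter proof. It rests on a formula that expresses
the log canonical threshold of an ideal $\fra$ of power series as the largest of
the successive differences of the sequence $d\cdot\lct(\fra+\frm^d)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. If $X$ is a log
canonical variety over $k$ and $\fra\subsetneq\cO_X$ is a nonzero ideal, then the
pair $(X,\fra^t)$ stays log canonical as $t$ grows from $0$ to a certain rational
number, and not beyond it. This number is the \emph{log canonical threshold}
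$\lct(\fra)$. Shokurov \cite{Sho} predicted that in a given dimension these
numbers satisfy the ascending chain condition (ACC): no infinite sequence of them
is strictly increasing. The question is closely tied to the termination of flips
\cite{Bir}.

The purpose of this note is to give a short proof of the main results of
de Fernex, Ein and Musta\c{t}\u{a} in \cite{dFEM1}. The first of these concerns
smooth varieties.

\begin{theorem}\label{thm:sm}
The ACC holds, for each $n$, for the set $\cT_n^{\rm sm}$ of all numbers
$\lct(\fra)$, where $\fra$ is a proper ideal on a smooth $n$-dimensional variety.
\end{theorem}

Their main theorem allows the variety to be locally a complete intersection
(l.c.i.), and it allows a second ideal. If $(X,\frb)$ is log canonical, the
\emph{mixed log canonical threshold} of a nonzero ideal $\fra\subsetneq\cO_X$ is
$$
\lct_{(X,\frb)}(\fra):=\max\{t\geq 0\mid (X,\frb\cdot\fra^t)\text{ is log canonical}\}.
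$$
All thresholds of the zero ideal are taken to be $0$.

\begin{theorem}\label{thm:lci}
The ACC holds, for each $n$, for the set $\cM_n^{\rm l.c.i.}$ of all numbers
$\lct_{(X,\frb)}(\fra)$, where $X$ is an l.c.i. variety of dimension $n$, the pair
$(X,\frb)$ is log canonical, and $\fra\neq\cO_X$.
\end{theorem}

The choice $\frb=\cO_X$ gives the next statement, which contains
Theorem~\ref{thm:sm}.

\begin{corollary}\label{cor:lci}
The log canonical thresholds of proper ideals on log canonical l.c.i. varieties of
dimension $n$ satisfy the ACC.
\end{corollary}

The proof in \cite{dFEM1}, surveyed in \cite{Tot}, builds on work of de Fernex and
Musta\c{t}\u{a} \cite{dFM} and of Koll\'ar \cite{Kol}. A sequence of ideals is given
a generic limit, which is an ideal of power series over a larger field. The limit
is modified so that its threshold is computed by a divisor centered at the closed
point. This divisor is spread out in a family and specialized to members of the
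sequence, and an $\frm$-adic semicontinuity theorem is applied to the specialized
divisors. This gives Theorem~\ref{thm:sm}, and a second limit argument handles mixed
thresholds. The method was extended to varieties with bounded singularities in
\cite{dFEM2}. Hacon, McKernan and Xu \cite{HMX} then proved Shokurov's conjecture in
general, using the Minimal Model Program and boundedness results for pairs of log
general type.

Our proof is based instead on a formula. Let $\frm$ be the maximal ideal of
$R=\C\llb x_1,\dots,x_n\rrb$, where $n\geq 1$. For an ideal $\fra\subseteq\frm$ and an
integer $d\geq 1$, put
$$
\ell_d(\fra):=\lct(\fra+\frm^d)
\quad\text{and}\quad
\sigma_d(\fra):=(d+1)\,\ell_{d+1}(\fra)-d\,\ell_d(\fra).
$$

\begin{theorem}\label{thm:formula}
For every ideal $\fra\subseteq\frm$ we have
$$
\inf_{d\geq 1}\ell_d(\fra)=\lct(\fra)=\max_{d\geq 1}\sigma_d(\fra),
$$
and the maximum is attained at all large $d$.
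\end{theorem}

The first equality is known \cite[Proposition~2.5]{dFM}. The point of the theorem is
the second one, and in particular the fact that the maximum is attained. For
example, if $n=2$ and $\fra=(x_1)$, then $\ell_d(\fra)=1+1/d$ never equals
$\lct(\fra)=1$, while $\sigma_d(\fra)=1$ for all $d$. The theorem shows that whichever
of the inequalities $\lct(\fra)<c$ and $\lct(\fra)\geq c$ holds, it is forced by a
constructible condition on a finite truncation of $\fra$. A single compactness
argument then gives the ACC, directly for mixed thresholds. We need neither the
generic limit construction nor the $\frm$-adic semicontinuity theorem, and no
divisor has to be carried from the limit back to the sequence.

Several ingredients come from earlier work. The passage to limits in a power series
ring, and the use of cylinders in this problem, are due to \cite{dFM}. The idea that
the Connectedness Theorem suffices as the geometric input is from \cite{dFEM1}. We
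prove Theorem~\ref{thm:formula} by means of the LCT-polytope of $(\fra,\frm)$, studied
by Libgober and Musta\c{t}\u{a} \cite{LM}; the vertex that we use corresponds to the
auxiliary exponent in \cite[Lemma~5.2]{dFEM1}. Lemma~\ref{lem:sum}, which we prove
directly, also follows from Takagi's summation formula for multiplier ideals
\cite{Tak,JM}, and that formula was applied in \cite{LM} to bound the error caused by
truncation. Finally, the reduction from l.c.i. to smooth varieties in
Section~\ref{sec:lci} is the one in \cite[Section~6]{dFEM1}, included so that the
proof is complete. What appears to be new is the second equality in
Theorem~\ref{thm:formula} and the deduction of the ACC from it.

\section{Generalities on log canonical pairs}

We may and will assume that $k=\C$. Indeed, a given triple $(X,\fra,\frb)$ and a log
resolution of it are defined over a countable algebraically closed subfield of $k$,
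which embeds in $\C$. An extension of algebraically closed fields affects neither the
hypotheses of Theorem~\ref{thm:lci} nor the numerical data of the resolution.

Let $X$ be a normal $\Q$-Gorenstein variety or $\Spec(R)$. For a prime divisor $E$ on
a resolution $Y$ of $X$, put $A(E)=1+\ord_E(K_{Y/X})$. Given nonzero ideals $\fra,\frb$
and real numbers $s,t\geq 0$, the pair $(X,\fra^s\frb^t)$ is \emph{log canonical} if
\begin{equation}\label{eq:lc}
s\cdot\ord_E(\fra)+t\cdot\ord_E(\frb)\leq A(E)
\end{equation}
for all $E$. When $X=\Spec(R)$, we just say that $\fra^s\frb^t$ is log canonical. We
use three basic facts.

\begin{enumerate}
\item[(F1)] Log resolutions of $\fra\cdot\frb$ exist, and it is enough to check
\eqref{eq:lc} for the finitely many components of the simple normal crossings divisor
on any one of them. For $\Spec(R)$, see \cite{Tem} and \cite[Section~2]{dFM}.
\item[(F2)] If $X$ is smooth and $x\in X$, then $(X,\fra^s\frb^t)$ is log canonical
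near $x$ if and only if its pull-back to $\Spec(\widehat{\cO}_{X,x})$ is log canonical.
This holds because a log resolution pulls back to a log resolution; see
\cite[Proposition~2.7]{dFM} and its proof.
\item[(F3)] Let $\frc\subseteq\C[w_1,\dots,w_m][x_1,\dots,x_n]$ be an ideal contained
in $(x_1,\dots,x_n)$. Then $\C^m$ is a finite union of locally closed subsets, on each
of which the threshold at the origin of the specialized ideal $\frc_w$ is constant.
This follows from generic smoothness applied to a log resolution, and Noetherian
induction; see \cite[Property~1.23]{Mus}.
\end{enumerate}

We also need the Connectedness Theorem of Shokurov and Koll\'ar, in the form given in
\cite[Theorem~5.48]{KM}.

\begin{theorem}\label{thm:conn}
Let $\pi\colon Y\to X$ be a proper birational morphism of varieties, with $Y$ smooth
and $X$ normal. Let $D=\sum_i\delta_iE_i$ be a $\Q$-divisor on $Y$ with simple normal
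crossings, such that $\pi_*D$ is effective and $-(K_Y+D)$ is $\pi$-nef. Then
$\bigcup_{\delta_i\geq 1}E_i$ is connected in a neighborhood of each fiber of $\pi$.
\end{theorem}

For a nonzero ideal $\fra\subseteq\frm$ of $R$, let
$$
P(\fra):=\{(s,t)\in\R_{\geq 0}^2\mid \fra^s\frm^t\text{ is log canonical}\}.
$$
By (F1), this set is defined by finitely many non-strict linear inequalities. The
blow-up of the closed point shows that $s+t\leq n$ on it. Hence $P(\fra)$ is a compact
convex polygon. The largest value of $s$ on $P(\fra)$ is $\lct(\fra)$. The next lemma
is standard (compare \cite[Lemma~2.6]{dFM}), and we recall the argument.

\begin{lemma}\label{lem:approx}
The polygons $P(\fra+\frm^N)$ decrease with $N$, and their intersection is $P(\fra)$.
\end{lemma}

\begin{proof}
They clearly decrease and contain $P(\fra)$. Let $(s,t)\in\R_{\geq 0}^2$ lie outside
$P(\fra)$, and write $\alpha(E)=A(E)-s\ord_E(\fra)-t\ord_E(\frm)$. On a log resolution
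of $\fra\cdot\frm$, some component $E$ has $\alpha(E)<0$. If $E$ does not lie over the
closed point, then it meets a divisor $F_0$ that does. Let $F_j$ be the divisor obtained
by blowing up a component of the intersection of $F_{j-1}$ with the strict transform of
$E$. Then $\alpha(F_j)=\alpha(F_0)+j\alpha(E)$, which is negative for large $j$.

In either case we find a divisor $F$ with $\alpha(F)<0$ and $\ord_F(\frm)\geq 1$. For
$N\geq\ord_F(\fra)$ we have $\ord_F(\fra+\frm^N)=\ord_F(\fra)$, and so
$(s,t)\notin P(\fra+\frm^N)$.
\end{proof}

\section{Log canonical thresholds of $\frm$-adic truncations}

In this section we prove Theorem~\ref{thm:formula}. The following lemma is the only
place where the Connectedness Theorem is used.

\begin{lemma}\label{lem:sum}
Let $\fra,\frb\subset R$ be $\frm$-primary ideals, and let $c$ be a rational number with
$0<c<\lct(\fra+\frb)$. Then $\fra^s\frb^{c-s}$ is log canonical for some $s\in[0,c]$.
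\end{lemma}

\begin{proof}
By (F2), we may regard $\fra$ and $\frb$ as ideals on $X=\A^n$ that vanish only at the
origin. Let $\pi\colon Y\to X$ be a common log resolution of $\fra$, $\frb$ and
$\fra+\frb$ that is an isomorphism away from the origin. Write $\fra\cO_Y=\cO_Y(-F)$ and
$\frb\cO_Y=\cO_Y(-G)$, and
$$
F=\sum_ia_iE_i,\qquad G=\sum_ib_iE_i,\qquad K_{Y/X}=\sum_ik_iE_i,
$$
where the $E_i$ are the components of $\pi^{-1}(0)$. Put
$$
\delta_i(s):=sa_i+(c-s)b_i-k_i.
$$
We are looking for $s\in[0,c]$ such that $\delta_i(s)\leq 1$ for all $i$.

Call $E_i$ \emph{increasing}, \emph{decreasing} or \emph{constant} according as
$a_i>b_i$, $a_i<b_i$ or $a_i=b_i$; this describes the behavior of the function
$\delta_i$. The assumption on $c$ says that $c\min\{a_i,b_i\}-k_i<1$ for all $i$. Thus
$\delta_i(0)<1$ if $E_i$ is increasing, $\delta_i(c)<1$ if $E_i$ is decreasing, and
$\delta_i<1$ everywhere if $E_i$ is constant.

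An increasing divisor cannot meet a decreasing one. Indeed, let $f$ and $g$ be local
equations of $F$ and $G$ at a point $y\in Y$. The ideal $(f,g)$ of the local ring
$\cO_{Y,y}$ is principal, hence generated by $f$ or by $g$. Therefore $F\leq G$ or
$G\leq F$ near $y$.

Let $s$ be the largest number in $[0,c]$ such that $\delta_i(s)\leq 1$ for all increasing
$E_i$. It is rational. It remains to show that $\delta_j(s)<1$ for all decreasing $E_j$.
We know this if $s=c$, so assume that $s<c$. In this case
$$
Z:=\bigcup_{\delta_i(s)\geq 1}E_i
$$
contains an increasing divisor, by the maximality of $s$. Consider
$$
D=\sum_i\delta_i(s)E_i=sF+(c-s)G-K_{Y/X}.
$$
Its push-forward is effective, as $K_{Y/X}$ is exceptional. Moreover, $-(K_Y+D)$ is
$\pi$-nef, as $\cO_Y(-F)$ and $\cO_Y(-G)$ are globally generated. Since
$Z\subseteq\pi^{-1}(0)$, Theorem~\ref{thm:conn} shows that $Z$ is connected. Each
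component of $Z$ is increasing or decreasing, and the two kinds do not meet. Hence all
components of $Z$ are increasing, which is what we had to show.
\end{proof}

It follows that the numbers $d\,\ell_d(\fra)$ are values of the support function of
$P(\fra)$.

\begin{proposition}\label{prop:support}
For every nonzero ideal $\fra\subseteq\frm$ and every $d\geq 1$, we have
$$
d\,\ell_d(\fra)=\max\{ds+t\mid (s,t)\in P(\fra)\}.
$$
\end{proposition}

\begin{proof}
If $(s,t)\in P(\fra)$, then every divisor $E$ satisfies
$$
(s+t/d)\ord_E(\fra+\frm^d)\leq s\ord_E(\fra)+t\ord_E(\frm)\leq A(E).
$$
Hence $d\,\ell_d(\fra)\geq ds+t$.

Conversely, let $c$ be rational with $0<c<\ell_d(\fra)$, and consider the segment
$$
L=\{(s,d(c-s))\mid 0\leq s\leq c\}.
$$
For $N\geq d$, the ideals $\fra+\frm^N$ and $\frm^d$ have sum $\fra+\frm^d$, so
$L\cap P(\fra+\frm^N)$ is nonempty by Lemma~\ref{lem:sum}. By Lemma~\ref{lem:approx},
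these compact sets decrease to $L\cap P(\fra)$, which is therefore nonempty. Since
$ds+t=dc$ on $L$, the maximum in the statement is at least $dc$. Now let $c$ tend to
$\ell_d(\fra)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
If $\fra=0$, then $\ell_d(\fra)=n/d$ and $\sigma_d(\fra)=0$, so we may assume that
$\fra\neq 0$. Put $c=\lct(\fra)$. Clearly $\ell_d(\fra)\geq c$ for all $d$. If
$(s,t)\in P(\fra)$ maximizes $(d+1)s+t$, then Proposition~\ref{prop:support} gives
$$
\sigma_d(\fra)\leq\big((d+1)s+t\big)-(ds+t)=s\leq c.
$$

Let $(c,t_0)$ be the highest vertex of $P(\fra)$ on the line $s=c$. There are only
finitely many other vertices, and each has either $s<c$, or $s=c$ and $t<t_0$. So for all
large $d$ the function $ds+t$ is maximized at $(c,t_0)$, and $d\,\ell_d(\fra)=dc+t_0$.
Hence $\sigma_d(\fra)=c$ for all large $d$, and $\ell_d(\fra)$ tends to $c$.
\end{proof}

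\section{Mixed thresholds in the smooth case}

A \emph{cylinder} in $\C^{\N}$ is the inverse image of a constructible set under the
projection to finitely many coordinates. We recall the well-known compactness property of
cylinders (compare \cite[Section~5]{dFM}).

\begin{lemma}\label{lem:compact}
If every finite subfamily of a countable family of cylinders in $\C^{\N}$ has a common
point, then so does the whole family.
\end{lemma}

\begin{proof}
Taking finite intersections, we reduce to a sequence of nonempty cylinders
$C_1\supseteq C_2\supseteq\cdots$. By Chevalley's theorem, their images under the first
coordinate are finite or cofinite subsets of $\C$. These images have a common point
$w_1$: if one of them is finite they stabilize, and otherwise they omit only countably
many complex numbers in all. Setting the first coordinate equal to $w_1$, we get a
decreasing sequence of nonempty cylinders in the remaining coordinates, and we repeat the
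argument. This produces $w=(w_1,w_2,\dots)$ such that every initial segment of $w$ extends
to a point of every $C_j$. As membership in $C_j$ depends on finitely many coordinates,
$w$ lies in every $C_j$.
\end{proof}

Pairs of ideals in $R$ can be parametrized by such a space. Let $\Omega$ be the set of
families $z=(f_u,g_u)$, indexed by the exponents $u$ of the monomials in $x_1,\dots,x_n$,
such that $f_u,g_u\in\frm^{|u|}$ and $f_0=0$. The free coefficients of these power series
identify $\Omega$ with $\C^{\N}$. Let $\fra_z\subseteq\frm$ be the ideal generated by the
$f_u$, and $\frb_z$ the ideal generated by the $g_u$.

Every pair $(\fra,\frb)$ with $\fra\subseteq\frm$ occurs in this way. Indeed,
$(\fra\cap\frm^e)/(\fra\cap\frm^{e+1})$ embeds in $\frm^e/\frm^{e+1}$, so we can span it by
elements $f_u\in\fra\cap\frm^e$ indexed by the $u$ with $|u|=e$. Then
$\fra_z\subseteq\fra\subseteq\fra_z+\frm^d$ for all $d$, and $\fra_z=\fra$ by Krull's
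Intersection Theorem. The same applies to $\frb$.

For positive integers $p,q,d$, the ideal $\fra_z^p\frb_z^q+\frm^d$ involves only the
finitely many coefficients of degree less than $d$. Treating these as indeterminates and
applying (F2) and (F3), we see that $z\mapsto\ell_d(\fra_z^p\frb_z^q)$ takes finitely many
values, each on a cylinder. The same then holds for $z\mapsto\sigma_d(\fra_z^p\frb_z^q)$.

\begin{theorem}\label{thm:formal}
Let $\cM_n$ be the set of mixed thresholds $\lct_{(\Spec(R),\frb)}(\fra)$, where
$\fra,\frb$ are nonzero ideals in $R=\C\llb x_1,\dots,x_n\rrb$, with $\fra\subseteq\frm$ and
$\frb$ log canonical. Then $\cM_n$ satisfies the ACC.
\end{theorem}

\begin{proof}
Suppose that points $z_1,z_2,\dots$ of $\Omega$ give pairs with mixed thresholds
$c_1<c_2<\cdots$. These lie in $[0,n]$, so they have a finite limit $c>0$. For positive
integers $p,q,d$, consider the cylinder
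$$
C_{p,q,d}:=
\begin{cases}
\{z\in\Omega\mid \ell_d(\fra_z^p\frb_z^q)\geq 1/q\} & \text{if } p/q<c,\\[2pt]
\{z\in\Omega\mid \sigma_d(\fra_z^p\frb_z^q)<1/q\} & \text{if } p/q\geq c.
\end{cases}
$$
We have $\lct(\fra_{z_i}^p\frb_{z_i}^q)\geq 1/q$ if and only if $p/q\leq c_i$. This holds for
all large $i$ when $p/q<c$, and for no $i$ when $p/q\geq c$. Since
$\sigma_d\leq\lct\leq\ell_d$ by Theorem~\ref{thm:formula}, each $C_{p,q,d}$ contains all but
finitely many of the $z_i$. By Lemma~\ref{lem:compact}, some point $z$ lies in every
$C_{p,q,d}$.

Put $\fra=\fra_z$ and $\frb=\frb_z$. The first equality in Theorem~\ref{thm:formula} gives
$$
\lct(\fra^p\frb^q)\geq 1/q\quad\text{whenever } p/q<c.
$$
In particular, $\fra$ and $\frb$ are nonzero. Because the maximum in the second equality is
attained, we also get
$$
\lct(\fra^p\frb^q)<1/q\quad\text{whenever } p/q\geq c.
$$
Thus the positive rational numbers $r$ for which $\frb\cdot\fra^r$ is log canonical are
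exactly those less than $c$. They form a nonempty bounded set with no largest element. By
(F1), however, this set is defined by finitely many inequalities
$r\ord_E(\fra)+\ord_E(\frb)\leq A(E)$ with integer coefficients, so it does have a largest
element. This is a contradiction.
\end{proof}

\section{Mixed thresholds on l.c.i. varieties}\label{sec:lci}

We finish as in \cite[Section~6]{dFEM1}, using Inversion of Adjunction in the following
form, due to Ein and Musta\c{t}\u{a} \cite[Corollary~3.2]{EM}. It is not needed when $X$ is
smooth.

\begin{theorem}\label{thm:ioa}
Let $X$ be a normal l.c.i. closed subvariety of codimension $e$ in a smooth variety $M$,
defined by the ideal $\frp$. Let $\fra,\frb$ be nonzero ideals on $X$, with inverse images
$\fra',\frb'$ in $\cO_M$. For $x\in X$ and $r\geq 0$, the pair $(X,\frb\cdot\fra^r)$ is log
canonical near $x$ if and only if $(M,\frp^e\frb'\cdot(\fra')^r)$ is log canonical near $x$.
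\end{theorem}

Here $\frp^e$ is understood to be $\cO_M$ when $e=0$.

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
Let $c=\lct_{(X,\frb)}(\fra)$ be a nonzero element of $\cM_n^{\rm l.c.i.}$, so that
$\fra\neq 0$ and $n\geq 1$. By (F1), there is a divisor $E$ over $X$ with $\ord_E(\fra)>0$ and
$c\ord_E(\fra)+\ord_E(\frb)=A(E)$. Choose a closed point $x$ in its center. Then $\fra$
vanishes at $x$, and $(X,\frb\cdot\fra^r)$ is log canonical near $x$ exactly when $r\leq c$.

Let $N$ be the embedding dimension of $X$ at $x$, and put $e=N-n$. After shrinking $X$ around
$x$, we embed it as a closed subvariety of a smooth variety $M$ of dimension $N$. By
Theorem~\ref{thm:ioa}, the pair $(M,\frp^e\frb'\cdot(\fra')^r)$ is log canonical near $x$
exactly when $r\leq c$. Completing at $x$ and using (F2), we get $c\in\cM_N$.

It remains to bound $N$. Since $X$ and $M$ have the same tangent space at $x$, the ideal $\frp$
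vanishes to order at least $2$ there. Take $r=0$ and apply \eqref{eq:lc} to the exceptional
divisor of the blow-up of $M$ at $x$. This gives $2e\leq N=n+e$, and so $N\leq 2n$. Therefore
$$
\cM_n^{\rm l.c.i.}\subseteq\{0\}\cup\cM_n\cup\cM_{n+1}\cup\dots\cup\cM_{2n}.
$$
By Theorem~\ref{thm:formal}, the right-hand side is a finite union of sets satisfying the ACC,
hence it satisfies the ACC. This proves Theorem~\ref{thm:lci}, and with it
Corollary~\ref{cor:lci} and Theorem~\ref{thm:sm}.
\end{proof}

\begin{thebibliography}{dFEM2}

\bibitem[Bir]{Bir}
C.~Birkar, Ascending chain condition for log canonical thresholds and termination of log
flips, Duke Math. J. \textbf{136} (2007), 173--180.

\bibitem[dFEM1]{dFEM1}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Shokurov's ACC Conjecture for log canonical
thresholds on smooth varieties, Duke Math. J. \textbf{152} (2010), 93--114; arXiv:0905.3775.

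\bibitem[dFEM2]{dFEM2}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Log canonical thresholds on varieties with
bounded singularities, in \emph{Classification of algebraic varieties}, Eur. Math. Soc.,
Z\"urich, 2011, 221--257.

\bibitem[dFM]{dFM}
T.~de Fernex and M.~Musta\c{t}\u{a}, Limits of log canonical thresholds, Ann. Sci. \'Ec. Norm.
Sup\'er. (4) \textbf{42} (2009), 491--515.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\u{a}, Inversion of adjunction for local complete intersection
varieties, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[HMX]{HMX}
C.~D.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds, Ann. of Math. (2)
\textbf{180} (2014), 523--571.

\bibitem[JM]{JM}
S.-Y.~Jow and E.~Miller, Multiplier ideals of sums via cellular resolutions, Math. Res. Lett.
\textbf{15} (2008), 359--373.

\bibitem[Kol]{Kol}
J.~Koll\'ar, Which powers of holomorphic functions are integrable?, arXiv:0805.0756.

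\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in
Mathematics \textbf{134}, Cambridge University Press, Cambridge, 1998.

\bibitem[LM]{LM}
A.~Libgober and M.~Musta\c{t}\u{a}, Sequences of LCT-polytopes, Math. Res. Lett. \textbf{18}
(2011), 733--746.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, IMPANGA lecture notes on log canonical thresholds, in \emph{Contributions to
algebraic geometry}, Eur. Math. Soc., Z\"urich, 2012, 407--442.

\bibitem[Sho]{Sho}
V.~V.~Shokurov, Three-dimensional log perestroikas, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56}
(1992), 105--203.

\bibitem[Tak]{Tak}
S.~Takagi, Formulas for multiplier ideals on singular varieties, Amer. J. Math. \textbf{128}
(2006), 1345--1362.

\bibitem[Tem]{Tem}
M.~Temkin, Desingularization of quasi-excellent schemes in characteristic zero, Adv. Math.
\textbf{219} (2008), 488--522.

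\bibitem[Tot]{Tot}
B.~Totaro, The ACC conjecture for log canonical thresholds (after de Fernex, Ein,
Musta\c{t}\u{a}, Koll\'ar), S\'eminaire Bourbaki, Exp.~1025, Ast\'erisque \textbf{339} (2011),
371--385.

\end{thebibliography}

\end{document}
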